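\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Prime Poisson suspensions through Bernoulli's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Parreau and Roy that characterizes
prime Poisson suspensions. It consists in integrating two pointwise inequalities
against the probability densities $e^{-s\mu(A)}(1+s)^{N(A)}$. Difference operators,
Mecke's formula and L\'evy measures are not needed.
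\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Parreau and
Roy \cite[Theorem 2]{PR}. That theorem concerns a Poisson suspension over an ergodic
base, such that the conditional expectation on each factor preserves each chaos. It
says that every non-trivial factor contains a non-trivial Poissonian factor, so that
the suspension is prime as soon as its base is.

After fixing the terminology, we compare our argument with earlier work. Section 2
contains the two propositions on which the proof rests; they involve no dynamics.
Section 3 gives the definitions relating to suspensions, and the theorem is proved in
Section 4.

\subsection{On factors and primeness}

Transformations are invertible and measure preserving, and $\sigma$-algebras are taken
modulo null sets. A \emph{factor} of $(X,\cA,\mu,T)$ is a $\sigma$-algebra
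$\cB\subset\cA$ with $T^{-1}\cB=\cB$. It is \emph{$\sigma$-finite} if $\mu_{|\cB}$ is.

\begin{defn}
A probability preserving system is \emph{prime} when each of its non-trivial factors is
the whole $\sigma$-algebra. An ergodic system with an infinite measure is \emph{prime}
when each of its $\sigma$-finite factors is the whole $\sigma$-algebra.
\end{defn}

\subsection{An overview of earlier work}

The proof in \cite{PR} has two halves. The first shows that a chaos-preserving
conditional expectation which vanishes on the first chaos is trivial. It uses Mecke's
formula and the calculus of difference operators of Last and Penrose \cite{LP}, namely
their formula for the chaos kernels and their identification of the difference operator
with the Malliavin derivative. The second half is quoted from Roy \cite{Roy}. The
operator induced on the first chaos is shown to be sub-Markov, by means of the L\'evy
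measures of non-negative infinitely divisible variables, and is then identified with a
conditional expectation on the base. We know of no other proof of the theorem.
Janvresse, Roy and de la Rue \cite{JRR} later obtained primeness for a particular class
of bases, by classifying the ergodic self-joinings of the suspension.

We keep the division into two halves and replace the argument in each. Both now come
from the densities
\[
E_s=e^{-s\mu(A)}(1+s)^{N(A)},\qquad s\ge-1,
\]
where $N(A)$ is the number of points in $A$. The main observation is the following. If
a conditional expectation $\Phi$ preserves the chaoses, then
$\langle\Phi E_{-t},E_{s/t}\rangle$ does not depend on $t$. If it also vanishes on the
first chaos, then Bernoulli's inequality shows that $\Phi E_{-t}\to1$
\emph{uniformly} as $t\downarrow0$. Since $E_{s/t}$ is a probability density for
$s>0$, the scalar product equals $1$, and this settles the first half. For the second
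half, we integrate the inequality $\Phi N(A)\ge0$ against the same densities and then
look at level sets.

Several of the ideas are classical. The one-variable statement behind
Proposition~\ref{prop:trivial} belongs to the theory of Lancaster distributions: the
Lancaster coefficients $\rho_n$ of a pair of Poisson variables with the same mean are
the moments of a probability on $[0,1]$, so that $\rho_1=0$ forces $\rho_n=0$ for all
$n\ge1$ (see Tyan and Thomas \cite{TT}, and also \cite{Gri,Let}). The idea of
exploiting positivity by sending one variable to infinity comes from that theory,
although none of its results is used below. The first step in the proof of
Proposition~\ref{prop:level} reproves Roy's sub-Markov property. The second is the
Neyman--Pearson, or ``bathtub'', argument \cite[Theorem 1.14]{LL}.
Lemma~\ref{lem:void} goes back to R\'enyi \cite{Ren}. All of these are proved here.
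About the chaoses, we use only their definition and their orthogonality relations.

\section{Tools}

\subsection{Poisson measure}

As in \cite{PR}, the measure space $(X,\cA,\mu)$ is $\sigma$-finite, infinite and
continuous (it has no atoms). Write $\cA_f$ for the family of sets of finite measure.
Let $X^*$ be the set of counting measures on $X$, put $N(A)(\nu)=\nu(A)$, and let
$\cA^*$ be generated by the maps $N(A)$, $A\in\cA$. Under the \emph{Poisson measure}
$\mu^*$, the variable $N(A)$ is Poisson with mean $\mu(A)$ for each $A\in\cA_f$, and
disjoint sets give independent variables. Conditional expectations and chaoses are
compatible with taking real parts, so we work with real functions.

\begin{lem}\label{lem:void}
The indicators of the events $\{N(A)=0\}$, $A\in\cA_f$, span a dense subspace of
$L^2(\mu^*)$.
\end{lem}

\begin{proof}
These events include $X^*$ and are stable under intersection, so it suffices to show
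that they generate $\cA^*$. Cut $A\in\cA_f$ into $k$ pieces of equal measure, and let
$Z_k$ be the number of pieces that contain a point. Then $Z_k\le N(A)$ and
$\mathbb{E}Z_k=k(1-e^{-\mu(A)/k})\to\mathbb{E}N(A)$. Hence $Z_k\to N(A)$ in $L^1$.
\end{proof}

\subsection{Chaoses and exponential densities}

The \emph{chaos} $H^0$ consists of the constants. For $n\ge1$, the chaos $H^n$ consists
of the multiple integrals $I^{(n)}(f)$ of symmetric functions
$f\in L^2(\mu^{\otimes n})$. We recall from the construction of these integrals
\cite[Section 3]{LP} that the chaoses are mutually orthogonal, that
$\|I^{(n)}(f)\|^2=n!\,\|f\|^2$, and that, by definition,
\[
J_n^A:=\frac1{n!}I^{(n)}\bigl(1_A^{\otimes n}\bigr)
=\sum_{k=0}^n\binom{N(A)}{k}\frac{(-\mu(A))^{n-k}}{(n-k)!}
\qquad(A\in\cA_f).
\]
In particular, $I:=I^{(1)}$ is an isometry from $L^2(\mu)$ onto $H^1$, and
$I(1_A)=N(A)-\mu(A)$. Multiplying the exponential and binomial series gives
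\begin{equation}\label{eq:E}
E_s^A:=e^{-s\mu(A)}(1+s)^{N(A)}=\sum_{n\ge0}s^nJ_n^A=1+sI(1_A)+\cdots
\end{equation}
for every real $s$. The series converges in $L^2(\mu^*)$ because
$\|J_n^A\|^2=\mu(A)^n/n!$. For $s\ge-1$, the function $E_s^A$ is non-negative and has
mean $1$: it is a \emph{probability density}. At the endpoint,
$E_{-1}^A=e^{\mu(A)}1_{\{N(A)=0\}}$.

\subsection{Two results on $\sigma$-algebras}

Let $\cC\subset\cA^*$ be a $\sigma$-algebra and put
$\Phi=\mathbb{E}[\,\cdot\mid\cC]$. The first statement is \cite[Theorem 1]{PR}.

\begin{prop}\label{prop:trivial}
If $\Phi$ preserves every chaos and vanishes on $H^1$, then $\cC$ is trivial.
\end{prop}

\begin{proof}
Fix $A\in\cA_f$, put $a=\mu(A)$, and drop the superscript $A$. Since
$\Phi J_n\perp J_m$ for $n\ne m$, the expansion \eqref{eq:E} gives
\[
\langle\Phi E_t,E_s\rangle=R(st),
\qquad\text{where}\quad R(z):=\sum_{n\ge0}\langle\Phi J_n,J_n\rangle z^n
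\]
is an entire function. Let $s>0$ and $0<t<1$. As $\Phi$ vanishes on $H^1$, we have
$\Phi N(A)=a$. Applying $\Phi$ to Bernoulli's inequality
$1-tN(A)\le(1-t)^{N(A)}\le1$ therefore yields
\[
e^{ta}(1-ta)\le\Phi E_{-t}\le e^{ta}\qquad\text{almost surely}.
\]
Integrate against the probability density $E_{s/t}$:
\[
e^{ta}(1-ta)\le R(-s)\le e^{ta}.
\]
Letting $t\to0$, we get $R(-s)=1$ for all $s>0$, so $R$ is identically $1$.

Thus $\|\Phi E_{-1}\|^2=R(1)=1$. Since $\Phi E_{-1}$ has mean $1$, it is constant. So
$\Phi$ sends each $1_{\{N(A)=0\}}$ to a constant, and by Lemma~\ref{lem:void} it sends
all of $L^2(\mu^*)$ to the constants.
\end{proof}

\begin{prop}\label{prop:level}
Suppose that $\Phi$ preserves $H^1$, and let $f\in L^2(\mu)$. If $I(f)$ is
$\cC$-measurable, then so is $N(\{f>c\})$ for every $c>0$.
\end{prop}

\begin{proof}
The relation $\Phi I(g)=I(\Psi g)$ defines an orthogonal projection $\Psi$ on
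$L^2(\mu)$, and $\Psi f=f$. Let $A,B\in\cA_f$. The variable
$\Phi N(B)=\mu(B)+I(\Psi1_B)$ is non-negative, so by \eqref{eq:E}
\[
0\le\langle\Phi N(B),E_s^A\rangle=\mu(B)+s\langle\Psi1_B,1_A\rangle
\qquad(s\ge-1).
\]
Taking $s\to\infty$ and $s=-1$, and using the symmetry of $\Psi$, we obtain
\[
0\le\int_A\Psi1_B\,d\mu\le\min\bigl(\mu(A),\mu(B)\bigr).
\]
As $A$ is arbitrary, $u:=\Psi1_B$ satisfies $0\le u\le1$ and $\int u\,d\mu\le\mu(B)$.

Now choose $B=\{f>c\}$, which has finite measure. Since $\Psi f=f$, we have
$\langle f,1_B-u\rangle=0$, and hence
\[
\int(f-c)(1_B-u)\,d\mu=c\Bigl(\int u\,d\mu-\mu(B)\Bigr)\le0.
\]
The integrand is non-negative both on $B$ and off $B$, so it vanishes almost
everywhere. Thus $u=1$ on $B$, and then $\int u\,d\mu\le\mu(B)$ forces $u=1_B$. This
means that $\Phi N(B)=N(B)$.
\end{proof}

\section{Poisson suspensions}

An automorphism $T$ of $(X,\cA,\mu)$ acts on counting measures by
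$T_*\nu=\nu\circ T^{-1}$, so that
\begin{equation}\label{eq:T}
N(A)\circ T_*=N(T^{-1}A).
\end{equation}
The probability preserving system $(X^*,\cA^*,\mu^*,T_*)$ is called the \emph{Poisson
suspension} of $(X,\cA,\mu,T)$. Each $\sigma$-finite factor $\cB$ of the base gives a
factor
\[
\cB^*:=\sigma\{N(B):B\in\cB\}
\]
of the suspension. It is non-trivial, because $\cB$ contains a set of finite positive
measure. When $T$ is ergodic, the non-trivial \emph{Poissonian factors} of \cite{PR}
are the factors of this form.

\begin{defn}[\cite{PR}]
The suspension has \emph{property CP} when $\mathbb{E}[\,\cdot\mid\cC]$ maps $H^n$ into
itself for every factor $\cC$ and every $n$.
\end{defn}

\section{Prime Poisson suspensions}

\subsection{Main result}

\begin{thm}[Parreau and Roy]\label{thm:main}
Suppose that $(X,\cA,\mu,T)$ is ergodic, with $\mu$ infinite, and that its Poisson
suspension has property CP. Then every non-trivial factor $\cC$ of the suspension
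contains a non-trivial Poissonian factor. In particular, if $(X,\cA,\mu,T)$ is prime,
so is $(X^*,\cA^*,\mu^*,T_*)$.
\end{thm}

\begin{proof}
Put
\[
\cR=\{A\in\cA_f: N(A)\text{ is $\cC$-measurable}\},\qquad\cB=\sigma(\cR).
\]
By property CP and Proposition~\ref{prop:trivial}, the first chaos contains a non-zero
$\cC$-measurable element $I(f)$. Proposition~\ref{prop:level}, applied to $f$ or to
$-f$, gives a set $A_0\in\cR$ of positive measure. Applied to $1_A+1_B$ with
$A,B\in\cR$ and $c=\frac12$ or $\frac32$, it shows that $\cR$ is stable under finite
unions and intersections. By \eqref{eq:T}, $\cR$ is also stable under $T$ and $T^{-1}$.
The sets $X_k=\bigcup_{|j|\le k}T^jA_0$ thus belong to $\cR$, and by ergodicity they
increase to $X$ modulo $\mu$. Hence $\cB$ is a $\sigma$-finite factor.

For each $k$, the sets $B\in\cA$ such that $N(B\cap X_k)$ is $\cC$-measurable form a
Dynkin system. It contains $\cR$, which is stable under intersection, so it contains
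$\cB$. Letting $k\to\infty$, we see that $N(B)$ is $\cC$-measurable for all $B\in\cB$,
that is, $\cB^*\subset\cC$. If the base is prime, then $\cB=\cA$ and so $\cC=\cA^*$.
\end{proof}

\subsection{Some complements}

\begin{rem}
As observed in \cite{PR}, the conditions for primeness are necessary as well. Here is a
verification. Let $T$ be ergodic and $T_*$ be prime. The only conditional expectations
on factors are the identity and the mean, so CP holds. Let $\cB$ be a $\sigma$-finite
factor of the base. It has no atom: the translates of an atom would cover $X$, hence
would be pairwise disjoint since $\mu(X)=\infty$, and cutting the atom in two in $\cA$
would contradict ergodicity. So Lemma~\ref{lem:void} applies to $\cB$, and since
$\cB^*=\cA^*$, the functions $E_{-1}^B$, $B\in\cB\cap\cA_f$, span a dense subspace of
$L^2(\mu^*)$. If $f\in L^2(\mu)$ is orthogonal to $L^2(\cB)$, then $I(f)$ is orthogonal
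to all of them by \eqref{eq:E}, so $f=0$. Therefore $\cB=\cA$.
\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop:trivial} given in \cite{PR} uses the
$\cC$-measurability of $(\Phi F)^2$. Ours applies to any Markov operator $\Phi$ between
two Poisson spaces that maps the $n$-th chaos into the $n$-th chaos for all $n$ and
vanishes on the first. Indeed, the same argument shows that
$\sum_n\langle\Phi J_n^A,J_n^B\rangle z^n$ is identically $1$ for all sets $A$ and $B$
of finite measure in the two bases. Hence $\langle\Phi E_{-1}^A,E_{-1}^B\rangle=1$, and
Lemma~\ref{lem:void} gives $\Phi F=\mathbb{E}F$ for every $F$. In other words, a
chaos-preserving joining of two Poisson suspensions is the product joining as soon as
the counts of one are uncorrelated with those of the other.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Gri}
R.~Griffiths.
\newblock Lancaster distributions and Markov chains with multivariate
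Poisson--Charlier, Meixner and Hermite--Chebycheff polynomial eigenfunctions.
\newblock arXiv:1412.3931.

\bibitem{JRR}
\'E.~Janvresse, E.~Roy, and T.~de~la Rue.
\newblock Poisson suspensions and SuShis.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 50(6):1301--1334, 2017.

\bibitem{LP}
G.~Last and M.~D. Penrose.
\newblock Poisson process Fock space representation, chaos expansion and covariance
inequalities.
\newblock {\em Probab. Theory Related Fields}, 150(3-4):663--690, 2011.

\bibitem{Let}
G.~Letac.
\newblock Comment: Lancaster probabilities and Gibbs sampling.
\newblock {\em Statist. Sci.}, 23(2):187--191, 2008.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}.
\newblock Second edition, American Mathematical Society, 2001.

\bibitem{PR}
F.~Parreau and E.~Roy.
\newblock Prime Poisson suspensions.
\newblock arXiv:1205.4516, 2012.

\bibitem{Ren}
A.~R\'enyi.
\newblock Remarks on the Poisson process.
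\newblock {\em Studia Sci. Math. Hungar.}, 2:119--123, 1967.

\bibitem{Roy}
E.~Roy.
\newblock Poisson suspensions and infinite ergodic theory.
\newblock {\em Ergodic Theory Dynam. Systems}, 29(2):667--683, 2009.

\bibitem{TT}
S.~Tyan and J.~B. Thomas.
\newblock Characterization of a class of bivariate distribution functions.
\newblock {\em J. Multivariate Anal.}, 5:227--235, 1975.

\end{thebibliography}

\end{document}
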